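# Reconstructing log schemes from their Kummer étale topoi

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a log smooth log scheme over a finitely generated field of characteristic zero is determined, together with its morphisms, by its Kummer étale topos. Among normal log schemes with generically trivial log structure, we find exactly those for which this holds étale locally. The proof rests on two results. The first identifies the Kummer étale topos as the classifying topos of divisible hulls of $M^{gp}$. The second describes, for arbitrary fs log schemes, all morphisms of Kummer étale topoi which preserve closed points. We also treat Deligne–Mumford stacks.

## 1. Introduction and main results

In his letter to Faltings [G], Grothendieck predicted that a variety over a finitely generated field can be recovered from its étale topos, without its structure sheaf. Voevodsky [V] proved this for normal schemes in characteristic zero. Carlson, Haine and Wolf [CHW] extended it to seminormal schemes and to positive characteristic. It is natural to ask the same question for a variety with boundary, where the Kummer étale topos takes the place of the étale topos. This topos is built from a sheaf of monoids, but its inertia groups remember only the profinite completions of the associated groups.

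Let $k$ be a field finitely generated over $\mathbb Q$, and let $X$ be an fs log scheme of finite type over $k$. Suppose that $X$ is normal and that the open set $X_{\rm triv}$ on which $M_X$ is trivial is dense. For a geometric point $\bar x$, let $K_{\bar x}$ be the fraction field of the strict local ring $\mathcal O_{X,\bar x}$. We call $X$ *tight* if, for every $\bar x$:

(i) the homomorphism $M^{gp}_{X,\bar x}\to K_{\bar x}^*$ is injective;

(ii) $M_{X,\bar x}=M^{gp}_{X,\bar x}\cap\mathcal O_{X,\bar x}$ in $K_{\bar x}$.

An fs log structure of the form $\mathcal O_X\cap j_*\mathcal O_U^*$, for a dense open set $j:U\to X$ of a normal scheme, is tight. In particular, log smooth log schemes are tight [K, Theorems 4.1 and 11.6].

A morphism of étale or Kummer étale topoi induces a continuous map of Zariski spaces. Following [CHW], we call it *pinned* if this map preserves closed points. We call a pinned morphism $X_{\text{két}}\to Y_{\text{két}}$ *admissible* if it sends the generic points of $X$ into $Y_{\rm triv}$.

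Our principal result is the following.

**Theorem 1.1.** *Let $X$ and $Y$ be fs log schemes of finite type over $k$.*

1. *If $X$ is tight, then*
$$\operatorname{Hom}_k(X,Y)\longrightarrow \operatorname{Hom}^{\rm adm}_k(X_{\text{két}},Y_{\text{két}})$$
*is an equivalence of groupoids.*
2. *If both $X$ and $Y$ are tight, then every equivalence $X_{\text{két}}\simeq Y_{\text{két}}$ over $k$ comes from a unique isomorphism $X\cong Y$.*
3. *Conversely, let $X$ be normal with $X_{\rm triv}$ dense. Suppose that the conclusion of (1) holds for every log scheme strict étale over $X$, with target $\mathbb A^1$ carrying its toric log structure. Then $X$ is tight.*

The proof divides into two problems:

(a) describe the liftings to $Y_{\text{két}}$ of a given morphism to $Y_{\text{ét}}$;

(b) extract a morphism of schemes from a morphism of Kummer étale topoi.

We solve (a) by giving $Y_{\text{két}}$ a modular meaning. Let $A$ be an abelian group in a topos. A *divisible hull* of $A$ is a monomorphism $A\to D$ such that $D$ is divisible, $D/A$ is torsion, and every torsion section of $D$ lies in $A$. The topos $Y_{\text{két}}$ carries a natural divisible hull $D_Y$ of the inverse image of $M_Y^{gp}$ (Lemma 2.4).

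**Theorem 1.2.** *Let $Y$ be an fs log scheme of finite type over a field of characteristic zero. Let $E$ be a topos with enough points and $g:E\to Y_{\text{ét}}$ a morphism. Then $G\mapsto G^{-1}D_Y$ is an equivalence*
$$\{\text{liftings } G:E\to Y_{\text{két}}\text{ of }g\}\ \xrightarrow{\ \sim\ }\ \{\text{divisible hulls of }g^{-1}M_Y^{gp}\}.$$

Together with the solution of (b), this gives a result with no hypothesis on singularities or log structures. Write $X^{sn}$ for the seminormalization of the underlying scheme of $X$. It has the same étale topos as $X$.

**Theorem 1.3.** *Let $X$ and $Y$ be fs log schemes of finite type over $k$. The groupoid of pinned $k$-morphisms $X_{\text{két}}\to Y_{\text{két}}$ is equivalent to the groupoid of pairs $(f,D)$, where $f:X^{sn}\to Y$ is a morphism of $k$-schemes and $D$ is a divisible hull of the inverse image of $M_Y^{gp}$ on $X_{\text{két}}$.*

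Descent then yields the corresponding statements for stacks.

**Theorem 1.4.** *Let $\mathcal X$ and $\mathcal Y$ be Deligne–Mumford stacks of finite type over $k$.*

1. *If $\mathcal X$ is seminormal, then $\operatorname{Hom}_k(\mathcal X,\mathcal Y)\simeq\operatorname{Hom}^{\rm pin}_k(\mathcal X_{\text{ét}},\mathcal Y_{\text{ét}})$.*
2. *Suppose that both carry fs log structures and that $\mathcal X$ is log smooth. On the Kummer étale site of $\mathcal X$, the stack associated with $U\mapsto\operatorname{Hom}_k(U,\mathcal Y)$ is $U\mapsto\operatorname{Hom}^{\rm adm}_k(U_{\text{két}},\mathcal Y_{\text{két}})$.*

These results extend Grothendieck's conjecture to settings in which, as far as we know, it has been neither stated in print nor proved. The only arithmetic input is the theorem for schemes (Theorem 2.1), which we do not reprove. We make no claim in positive characteristic, or about morphisms that are not pinned.

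Section 2 collects known facts and elementary properties of hulls. Theorem 1.2 is proved in Section 3, and the other theorems in Section 4. Section 5 compares our results with earlier work.

**Notations and Conventions**

1. *Log schemes* are fs and of finite type over the base field, which has the trivial log structure. We write $M$ multiplicatively and put $\overline M=M/\mathcal O^*$. The natural morphism $X_{\text{két}}\to X_{\text{ét}}$ is denoted by $\varepsilon$.
2. *Topoi* are Grothendieck topoi and are not ringed. A $k$-morphism is a morphism over $(\operatorname{Spec}k)_{\text{ét}}$, with the commuting 2-isomorphism as part of the data. We keep only invertible 2-morphisms. Divisibility and torsion are meant in the local sense.
3. *Stacks* have separated, quasi-compact diagonal. The Kummer étale site of a log stack consists of the log schemes that are Kummer étale over it.

## 2. Preliminaries

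### 2.1. Kummer étale topoi

We use the following standard facts; see [I], [N] and [KN, Section 2].

**(K1)** Kummer étale morphisms are open and quasi-finite. The subobjects of a representable object $U$ of $X_{\text{két}}$ are the open subsets of $U$.

**(K2)** The presheaf $\mathcal M^{gp}:U\mapsto\Gamma(U,M_U^{gp})$ is a sheaf. Its $n$-th power map is surjective with kernel $\mu_n$. Sending a section to its torsor of $n$-th roots gives an isomorphism $\overline M_X^{gp}\otimes\mathbb Z/n\cong R^1\varepsilon_*\mu_n$.

**(K3)** Let $P\to M_Y$ be a chart with $P$ sharp and fs. Then
$$Y_n=Y\times_{\operatorname{Spec}\mathbb Z[P]}\operatorname{Spec}\mathbb Z[\tfrac1nP]$$
is a finite Kummer étale cover of $Y$. It represents the sheaf of homomorphisms $\frac1nP^{gp}\to\mathcal M^{gp}$ extending the chart. Every object of the site is covered by objects strict étale over the $Y_n$.

**(K4)** Over each geometric point $\bar x$ there is a log geometric point $\tilde x$, which defines a point of $X_{\text{két}}$. The group $I_{\bar x}=\operatorname{Hom}(\overline M^{gp}_{X,\bar x},\widehat{\mathbb Z}(1))$ acts on $\tilde x$ over $\bar x$, and $(\varepsilon_*\mathcal F)_{\bar x}=(\mathcal F_{\tilde x})^{I_{\bar x}}$ for every sheaf of sets $\mathcal F$. In particular, $\varepsilon^{-1}$ is fully faithful.

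The log geometric points over closed points form a conservative family. Indeed, by (K1), the locus where two sections agree is open, and so is the locus where a section lifts locally along a map of sheaves. An open set containing all closed points is the whole space. The same argument applies to $X_{\text{ét}}$.

### 2.2. Reconstruction of schemes

**Theorem 2.1** ([V] for normal $S$, [CHW] in general). *Let $S$ and $T$ be schemes of finite type over $k$, with $S$ seminormal. Then $\operatorname{Hom}_k(S,T)$ maps bijectively onto the set of isomorphism classes of pinned $k$-morphisms $S_{\text{ét}}\to T_{\text{ét}}$.*

**Remark 2.2.** Let $\bar t$ be a geometric point over a closed point $t\in T$. Its automorphism group as a point of $T_{\text{ét}}$ is the absolute Galois group of $k(t)$, which injects into that of $k$. Hence $\bar t$ has no nontrivial automorphism over $k$. By conservativity, neither does a pinned $k$-morphism $S_{\text{ét}}\to T_{\text{ét}}$. The bijection of Theorem 2.1 is therefore an equivalence of groupoids.

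### 2.3. Divisible hulls

Inverse image functors preserve divisible hulls. A morphism of hulls of $A$ is a homomorphism that restricts to the identity on $A$.

**Lemma 2.3.**

1. *Every morphism of hulls is an isomorphism. If $A$ is divisible, its only hull is $A$.*
2. *In a topos with enough points, let $\psi:A\to B$ be a homomorphism to a divisible group which is an isomorphism on torsion subgroups. Then*
$$D_\psi=B\times_{B\otimes\mathbb Q}(A\otimes\mathbb Q)$$
*is a hull of $A$. The $n$-th roots of a section $a$ in $D_\psi$ correspond bijectively to those of $\psi(a)$ in $B$.*

*Proof.* (1) Let $h:D\to D'$ be a morphism. Its kernel is torsion, so it lies in $A$ and is trivial. A section $d'$ of $D'$ locally has a power $d'^n$ in $A$, and locally $d'^n=d^n$ for a section $d$ of $D$. Then $d'/h(d)$ is torsion and lies in $A$, so $h$ is surjective. For the last assertion, apply this to $A\to D$.

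(2) We may work on stalks. The group $D_\psi$ is an extension of $A\otimes\mathbb Q$ by the divisible group $B_{\rm tors}\cong A_{\rm tors}$. Thus it is divisible, $A$ injects into it and contains its torsion, and the quotient is torsion. The last assertion holds because roots in $A\otimes\mathbb Q$ are unique. ∎

**Lemma 2.4.** *Let $D_Y\subset\mathcal M^{gp}$ be the subsheaf of sections which locally have a positive power in $\varepsilon^{-1}M_Y^{gp}$. Then $D_Y$ is a divisible hull of $\varepsilon^{-1}M_Y^{gp}$.*

*Proof.* Suppose a section of $M_Y^{gp}$ becomes trivial on a Kummer étale neighbourhood. By the sheaf property it is trivial on the open image of that neighbourhood. Hence $\varepsilon^{-1}M_Y^{gp}\to\mathcal M^{gp}$ is injective. The remaining conditions follow from (K2). ∎

## 3. The proof of Theorem 1.2

Put $A=M_Y^{gp}$. The axioms for a divisible hull are geometric. So there is a classifying topos $q:\mathcal C\to Y_{\text{ét}}$ with a universal hull $\mathcal D$ of $q^{-1}A$ [J, B4.2 and D3.1]. Liftings of $g$ to $\mathcal C$ are the same as hulls of $g^{-1}A$. Moreover, $\mathcal C$ is generated by the subobjects of the objects $q^{-1}V\times\mathcal D^m$, with $V$ étale over $Y$ and $m\ge0$.

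The hull $D_Y$ defines a morphism $\varphi:Y_{\text{két}}\to\mathcal C$ over $Y_{\text{ét}}$.

**Lemma 3.1.** *Every point of $\mathcal C$ factors through $\varphi$.*

*Proof.* A point of $\mathcal C$ consists of a geometric point $\bar y$ and a hull of $A_{\bar y}\cong\mathcal O^*_{Y,\bar y}\times\mathbb Z^r$. The first factor is divisible. Choosing compatible roots of a basis of $\mathbb Z^r$ identifies any hull with $\mathcal O^*_{Y,\bar y}\times\mathbb Q^r$, by Lemma 2.3. The given hull is therefore isomorphic to $D_{Y,\tilde y}$. ∎

In the next two lemmas we assume that $Y$ has a chart $P$ as in (K3). Let $T_n\in\mathcal C$ be the object of homomorphisms $\tau:\frac1nP^{gp}\to\mathcal D$ extending the chart. It covers the final object, since $P^{gp}$ is free and $\mathcal D$ is divisible. Put $C_{V,n}=q^{-1}V\times T_n$. By (K3),
$$\varphi^{-1}C_{V,n}=V\times_YY_n .$$

**Lemma 3.2.** *The subobjects of the $C_{V,n}$ generate $\mathcal C$. The open subsets of the $V\times_YY_n$ generate $Y_{\text{két}}$.*

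*Proof.* Let $d_1,\dots,d_m$ be local sections of $\mathcal D$. Locally there is an $n$ with $d_i^n=p_iu_i^n$, where $p_i\in P^{gp}$ and the $u_i$ are units. Choose a local section $\tau$ of $T_n$. Then $d_i/(\tau(p_i/n)u_i)$ is torsion. Hence, locally, $d_i=a_i\,\tau(p_i/n)$ for sections $a_i$ of $A$ over some étale $V'\to Y$. Thus each $q^{-1}V\times\mathcal D^m$ is covered by objects $C_{V',n}$, which proves the first assertion.

For the second, it suffices by (K3) to cover an object $U$ that is strict étale over $Y_n$. Take a geometric point of $U$, with images $\bar z$ in $Y_n$ and $\bar y$ in $Y$. Since $Y_n\to Y$ is finite, the strict localization of $Y_n$ at $\bar z$ is a connected component of $Y_n\times_Y\operatorname{Spec}\mathcal O_{Y,\bar y}$. Over this component $U$ has a section through the given point. The section spreads out to an open subset of $V\times_YY_n$ for some étale neighbourhood $V$ of $\bar y$. ∎

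**Lemma 3.3.** *Every open subset $W\subset V\times_YY_n$ is the inverse image under $\varphi$ of a subobject of $C_{V,n}$.*

*Proof.* Let $\bar z$ be a geometric point of $W$, over a geometric point $\bar y$ of $V$. Let $F\subset P$ be the face of elements invertible at $\bar y$, with generators $p_1,\dots,p_e$. Let $t_i$ be the function on $Y_n$ given by $p_i/n$. On an étale neighbourhood $V'\to V$ of $\bar y$, choose units $u_i$ with
$$u_i^n=p_i,\qquad u_i(\bar y)=t_i(\bar z).$$

The equations $\tau(p_i/n)=u_i$ define a subobject $C'\subset C_{V',n}$. Its inverse image $W'$ is the open and closed subset of $V'\times_YY_n$ on which the roots of unity $t_i/u_i$ equal $1$. The functions given by $p/n$ with $p\in P\setminus F$ vanish at every point over $\bar y$. Hence $\bar z$ is the only geometric point of $W'$ over $\bar y$.

Since $W'$ is finite over $V'$, the part of $W'$ that does not map into $W$ has closed image in $V'$, and this image misses $\bar y$. After removing it, $W'$ maps into $W$. So $W$ is the union of the images of such objects $\varphi^{-1}C'$. The functor $\varphi^{-1}$ preserves images and unions, and the lemma follows. ∎

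*Proof of Theorem 1.2.* We first show that $\varphi$ is an embedding. This is étale local on $Y$, so we may assume that there is a chart. Factor $\varphi$ as a surjection $s:Y_{\text{két}}\to\mathcal C'$ followed by an embedding $\mathcal C'\to\mathcal C$.

For every $C\in\mathcal C'$, the map $\operatorname{Sub}(C)\to\operatorname{Sub}(s^{-1}C)$ is injective, because $s$ is a surjection. By Lemmas 3.2 and 3.3 it is surjective for $C$ in a generating family. It is then surjective for every $C$: cover $C$ by generators, and write a subobject of $s^{-1}C$ as the union of the images of its pullbacks. Thus $s$ is hyperconnected. By Lemma 3.2 it is also localic. Hence it is an equivalence [J, A4.6], and $\varphi$ is an embedding.

A morphism $E\to\mathcal C$ factors through the subtopos $Y_{\text{két}}$ exactly when its inverse image functor inverts every arrow inverted by $\varphi^{-1}$. The factorization is then unique up to unique isomorphism. Since $E$ has enough points, the condition can be tested at points, where it holds by Lemma 3.1. ∎

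**Corollary 3.4.** *As a topos over $Y_{\text{ét}}$, the topos $Y_{\text{két}}$ depends only on the abelian sheaf $M_Y^{gp}$.*

*Proof.* Kummer étale topoi have enough points, so this follows from Theorem 1.2 and Yoneda's lemma. ∎

## 4. The reconstruction theorems

We begin with problem (b).

**Lemma 4.1.** *Let $T$ be a scheme of finite type over $k$. Composition with $\varepsilon$ is an equivalence*
$$\operatorname{Hom}^{\rm pin}_k(X_{\text{ét}},T_{\text{ét}})\xrightarrow{\ \sim\ }\operatorname{Hom}^{\rm pin}_k(X_{\text{két}},T_{\text{ét}}).$$

*Proof.* The functor is fully faithful because $\varepsilon^{-1}$ is. Let $F$ be an object of the right-hand side, and let $\tilde x$ lie over a closed point. The group $I_{\bar x}$ acts by automorphisms over $k$ on the point $F\circ\tilde x$, which lies over a closed point of $T$. By Remark 2.2 this action is trivial.

By (K4) and conservativity, the map $\varepsilon^{-1}\varepsilon_*F^{-1}\to F^{-1}$ is therefore an isomorphism. The functor $\varepsilon^{-1}$ is conservative and preserves finite limits and all colimits. It follows that $\varepsilon_*F^{-1}$ preserves them too. This is the inverse image functor of the required morphism. Its structure over $k$ descends by the full faithfulness of $\varepsilon^{-1}$. ∎

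*Proof of Theorem 1.3.* A morphism $G:X_{\text{két}}\to Y_{\text{két}}$ is pinned if and only if $\varepsilon\circ G$ is. By Lemma 4.1, Theorem 2.1 and Remark 2.2, the groupoid $\operatorname{Hom}_k^{\rm pin}(X_{\text{két}},Y_{\text{ét}})$ is equivalent to the set of morphisms of $k$-schemes $f:X^{sn}\to Y$. Theorem 1.2 describes the fibre of $G\mapsto\varepsilon\circ G$ over each $f$. ∎

We next attach an invariant to a hull. Let $f:X\to Y$ be a morphism of underlying schemes, and put $A_f=\varepsilon^{-1}f^{-1}M_Y^{gp}$. Let $D$ be a hull of $A_f$ and let $m$ be a local section of $M_Y^{gp}$. The $n$-th roots of $m$ in $D$ form a $\mu_n$-torsor $R_n(D,m)$. At a geometric point $\bar x$ where these torsors are defined, (K2) gives them compatible classes. We obtain an element
$$c_{\bar x}(D,m)\in\overline M^{gp}_{X,\bar x}\otimes\widehat{\mathbb Z}.$$
If $D$ comes from a morphism of log schemes, this element is the class of the pullback of $m$.

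**Proposition 4.2.** *Suppose that $X$ is tight and that $f$ sends the generic points of $X$ into $Y_{\rm triv}$. Then $A_f$ has a divisible hull if and only if $f$ underlies a morphism of log schemes. In that case the morphism of log schemes is unique, and the hull is unique up to unique isomorphism.*

*Proof.* A morphism of log schemes gives a hull by pulling back $D_Y$. It is determined by $f$, because $M_X\to\mathcal O_X$ is injective.

Put $U=X_{\rm triv}\cap f^{-1}(Y_{\rm triv})$, a dense open subset of $X$. Over $U$ the sheaf $A_f$ is divisible, so every hull equals $A_f$ there. By (K1), the preimage of $U$ is dense in every Kummer étale $X$-scheme. Consequently:

$(*)$ A local section of $\mu_\infty$ on $X_{\text{két}}$ which is trivial over $U$ is trivial.

(Step 1) Let $D$ be a hull. We show that $f$ respects the log structures.

Fix $\bar x$ and $m\in M^{gp}_{Y,f(\bar x)}$. Since $U$ is dense, $m$ pulls back to an element $f^*m\in K_{\bar x}^*$. By normality and condition (i), taking divisors embeds $\Lambda=\overline M^{gp}_{X,\bar x}$ in the group of Weil divisors of $\operatorname{Spec}\mathcal O_{X,\bar x}$. Let $\mathbb Z^N$ be the summand spanned by finitely many prime divisors which support both $\Lambda$ and $\operatorname{div}(f^*m)$.

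On an étale neighbourhood of $\bar x$, the torsor $R_n(D,m)$ is the torsor of $n$-th roots of some $\xi_n\in M^{gp}_{X,\bar x}$, by (K2). Over $U$ it is the torsor of $n$-th roots of $f^*m$. Hence $\xi_n/f^*m$ is an $n$-th power in $K_{\bar x}$. Letting $n$ vary, we obtain
$$c_{\bar x}(D,m)=\operatorname{div}(f^*m)\quad\text{in }\widehat{\mathbb Z}^N. \tag{4.1}$$

The finitely generated group $\mathbb Z^N/\Lambda$ injects into its profinite completion. So (4.1) gives $\operatorname{div}(f^*m)\in\Lambda$, that is, $f^*m\in M^{gp}_{X,\bar x}$. If $m\in M_{Y,f(\bar x)}$, then $f^*m$ is also regular, and condition (ii) gives $f^*m\in M_{X,\bar x}$. Thus $f^{-1}M_Y\to\mathcal O_X$ factors through the subsheaf $M_X$.

(Step 2) Let $D$ and $D'$ be two hulls. We construct an isomorphism between them.

The map $\Lambda\otimes\widehat{\mathbb Z}\to\widehat{\mathbb Z}^N$ is injective, so (4.1) gives $c_{\bar x}(D,m)=c_{\bar x}(D',m)$ for all $\bar x$. The $\mu_n$-torsor $\operatorname{Isom}(R_n(D,m),R_n(D',m))$ is therefore trivial strict étale locally. Hence it is represented by a finite strict étale cover. It has a canonical section over $U$, where $D=A_f=D'$. By normality this section extends, giving an isomorphism
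$$\theta_{n,m}:R_n(D,m)\to R_n(D',m).$$

A local section $d$ of $D$ locally satisfies $d^n=m$ for some $n$ and $m$. Put $\theta(d)=\theta_{n,m}(d)$. Two choices of $(n,m)$ give values whose ratio is a root of unity that is trivial over $U$. By $(*)$ the values agree. The same argument shows that $\theta$ is multiplicative and is the identity on $A_f$. By Lemma 2.3 it is an isomorphism of hulls.

Finally, two isomorphisms $D\to D'$ differ by a homomorphism $D/A_f\to\mu_\infty$. This is trivial over $U$, and hence trivial by $(*)$. ∎

*Proof of Theorem 1.1.* (1) A morphism of log schemes sends $X_{\rm triv}$ into $Y_{\rm triv}$, so it induces an admissible morphism of topoi. Since $X$ is normal, $X^{sn}$ is its underlying scheme. The assertion now follows from Theorem 1.3 and Proposition 4.2.

(2) An equivalence induces a homeomorphism, so it is pinned. By Remark 2.2 and Theorem 1.2, the automorphisms over $k$ of a point of $X_{\text{két}}$ above a closed point $x$ form the group
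$$\operatorname{Hom}(\overline M^{gp}_{X,\bar x}\otimes\mathbb Q/\mathbb Z,\ \mu_\infty).$$
This group is trivial exactly when $x\in X_{\rm triv}$. So the homeomorphism identifies $X_{\rm triv}$ with $Y_{\rm triv}$. The equivalence and its inverse are thus admissible, and (1) applies to both.

(3) Suppose that $X$ is not tight. We claim that there are a strict étale $V\to X$, a geometric point $\bar x$ of $V$, a section $\xi$ of $M_V^{gp}$ and a generically invertible regular function $h$ on $V$ such that
$$\xi_{\bar x}\notin M_{V,\bar x},\qquad \xi=h\ \text{ wherever $h$ is invertible}.$$

If (i) holds everywhere, take for $\xi$ an element violating (ii), and for $h$ the function it defines.

Otherwise, choose $\kappa\ne1$ in the kernel of $M^{gp}_{X,\bar x}\to K_{\bar x}^*$ for some $\bar x$. Its class in $\overline M^{gp}_{X,\bar x}$ is nontrivial. Pass to a connected étale neighbourhood $V$ on which $\kappa$ is defined and which has a chart. Let $m$ be the product of a finite set of generators of the chart, and let $h$ be its image in $\mathcal O_V$. Then $h$ is invertible exactly on $V_{\rm triv}$, where $\kappa=1$. The cone spanned by $\overline M_{X,\bar x}$ contains no line, so $\xi=m\kappa^j$ lies outside $M_{V,\bar x}$ for some $j\in\mathbb Z$. This proves the claim.

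Now let $f:V\to\mathbb A^1=\operatorname{Spec}k[t]$ be given by $h$. By the claim, pullback of units and $t\mapsto\xi$ together define a homomorphism $\psi:A_f\to D_V$. It is an isomorphism on torsion subgroups. By Lemma 2.3 and Theorem 1.3, the pair $(f,D_\psi)$ defines an admissible morphism of topoi. Its invariant $c_{\bar x}(D_\psi,t)$ is the class of $\xi$, which is not in $\overline M_{V,\bar x}$. Hence it does not come from a morphism of log schemes. ∎

*Proof of Theorem 1.4.* We treat both cases together. In case (1), let $\sigma=\text{ét}$ and let $H(U,\mathcal Y)$ be the groupoid of pinned $k$-morphisms $U_\sigma\to\mathcal Y_\sigma$. In case (2), let $\sigma=\text{két}$ and use admissible morphisms instead. Here $U$ runs over the $\sigma$-site of $\mathcal X$, so $U$ is seminormal in the first case and log smooth in the second. By Theorems 2.1 and 1.1,
$$\operatorname{Hom}_k(U,T)\simeq H(U,T) \tag{4.2}$$
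for every scheme, respectively log scheme, $T$.

Morphisms of topoi satisfy descent on the source, and our conditions on points are local by (K1). So $H(-,\mathcal Y)$ is a stack. It remains to show that $\operatorname{Hom}_k(-,\mathcal Y)\to H(-,\mathcal Y)$ is locally essentially surjective and locally fully faithful.

Choose a strict étale surjection $V\to\mathcal Y$ from a scheme of finite type. Then $R=V\times_{\mathcal Y}V$ is also a scheme of finite type. For $G\in H(U,\mathcal Y)$, the object $G^{-1}V$ covers $U$. Thus $G$ lifts locally to $\mathcal Y_\sigma/V=V_\sigma$. The lifting is again pinned, respectively admissible, so it is algebraic by (4.2).

Since $R_\sigma=V_\sigma\times_{\mathcal Y_\sigma}V_\sigma$, we have
$$H(U,R)=H(U,V)\times_{H(U,\mathcal Y)}H(U,V).$$
Applying (4.2) to $V$ and $R$ shows that two morphisms $U\to V$ have the same isomorphisms in $\operatorname{Hom}_k(U,\mathcal Y)$ as in $H(U,\mathcal Y)$. This proves (2). It also proves (1), because there $\operatorname{Hom}_k(-,\mathcal Y)$ is already a stack. ∎

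**Remark 4.3.** Without tightness, even the isomorphism class can be lost. Let $P=\mathbb N^2$, and let $P'$ be the monoid of lattice points in the cone spanned by $(2,-1)$ and $(-1,2)$. The map $(a,b)\mapsto t^{a+b}$, restricted to $P$ and to $P'$, defines two fs log structures on $\mathbb A^1$. They are not isomorphic, since $P'$ is not free. Their sheaves $M^{gp}$ are isomorphic, so their Kummer étale topoi are equivalent by Corollary 3.4.

**Remark 4.4.** Theorem 1.3 also describes the pinned morphisms which are not admissible. Take $X=\operatorname{Spec}k$ and let $Y$ be the toric affine line. Morphisms with image the origin correspond to compatible systems of $\mu_n$-torsors over $k$. Their isomorphism classes form the group $\varprojlim_n k^*/k^{*n}$. These are the usual cuspidal sections.

## 5. Related works

*Relation to [V] and [CHW].* For trivial log structures, Theorem 1.3 reduces to their theorem, on which it depends. Step 1 of Proposition 4.2 uses Kummer theory to produce an element of a profinite completion and then shows that it is integral. This follows the pattern of Voevodsky's treatment of units, applied here to the divisors of a strict local ring.

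*Relation to [M] and [TV].* Mochizuki [M] studies the reconstruction of a log scheme from the category of all log schemes of finite type over it. Talpo and Vistoli [TV] recover the log structure from the infinite root stack, regarded as a stack over the underlying scheme. Both use finer data than the bare topos. For instance, the infinite root stack distinguishes the two log schemes of Remark 4.3.

*Relation to [H] and [KN].* The idea behind Theorem 1.2 goes back to Hakim's description of the étale topos as a universal strict localization [H]. A close analogue is the Kato–Nakayama space [KN], whose points are homomorphisms $M^{gp}_x\to S^1$ extending the argument of units. The local comparison with the covers $Y_n$ in Section 3 is in the spirit of the comparison between Kummer topoi and root stacks in [TV].

*Relation to [Me].* Mehidi compares log torsors with torsors on root stacks, and extends morphisms into proper tame stacks across a log regular boundary. Those results start from algebraic morphisms on the interior. Theorem 1.4(2) starts from a morphism of topoi and shows that it is algebraic on a Kummer étale cover.
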